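\documentclass[11pt, letterpaper]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\lv}{\mathfrak{l}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\hg}{\hat{\mathfrak{g}}}
\newcommand{\hl}{\hat{\mathfrak{l}}}
\newcommand{\hz}{\hat{\mathfrak{z}}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\dd}{\mathrm{d}}
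\newcommand{\db}{\bar{\partial}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Runge approximation and completeness for $\WW$-algebra hierarchies]{Runge approximation and completeness for the integrable systems of classical affine and fractional $\WW$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Runge type theorem for the generalized Drinfel'd-Sokolov hierarchies of classical affine and fractional $\WW$-algebras. Every smooth spatially periodic solution of finitely many flows on a compact box of times is a $C^\infty$ limit, on the whole box, of finite-gap solutions with the same period. No well-posedness is assumed, and the theorem holds for complex and for real solutions. In the fractional case the densities of positive degree are required to be central and constant. One consequence is that every time-periodic solution of the KdV equation on a compact interval is a limit of finite-gap solutions with the same time period.

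We also prove that the hierarchy is complete when its semisimple element is regular: any two gauge invariant functionals, local or not, which commute with all the Hamiltonians commute with each other.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{Sec:1}

Classical affine $\WW$-algebras are the Poisson algebras of a large family of soliton equations. Drinfel'd and Sokolov \cite{DS} obtained the algebras and the equations from a Lax operator
\begin{equation}\label{Eqn:Lax}
L=\partial_x+\Lambda+q(x),\qquad x\in S^1,
\end{equation}
where $\Lambda$ is a semisimple element of a loop algebra built from a principal nilpotent. De Groot, Hollowood, Miramontes and Burroughs \cite{BDHM,DHM} allowed other nilpotents and elements $\Lambda$ of higher degree. The latter lead to fractional $\WW$-algebras. De Sole, Kac and Valeri \cite{DKV} treated the affine case by means of Poisson vertex algebras, and Suh \cite{Suh} did so in the fractional case. Suh's last example is the KdV equation with space and time exchanged.

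In these works ``integrable'' means that there are infinitely many independent local Hamiltonians in involution. This definition leaves two questions open. Can the general solution be reached from the solutions which one knows how to integrate? Are there enough Hamiltonians?

The solutions meant in the first question are the finite-gap solutions, introduced for KdV by Novikov \cite{N}, see also \cite{DMN}. Marchenko and Ostrovskii \cite{M,MO} proved that finite-gap potentials of Hill's operator are dense. Analogous theorems are known for the nonlinear Schr\"odinger equation \cite{Gr,KK}, for Cauchy data of the sinh-Gordon equation \cite{Kl} and for two-dimensional operators \cite{Kr}. A recent result for jets of initial data is \cite{QS}. These theorems concern data at one time. They give an approximation of solutions when the flow depends continuously on the data. Many Drinfel'd-Sokolov flows do not. The simplest example is the ``bad'' Boussinesq equation, in which the $j$-th Fourier mode grows like $e^{\mathrm{const}\cdot j^2t}$. For such a flow, closeness of the data says nothing about closeness at a later time.

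On the second question, the isospectral tori and the Birkhoff coordinates give a full answer for the real KdV equation \cite{KP,MT}. For $n$-wave operators, Schmidt \cite{Sch} showed that the isospectral directions are maximal isotropic. We do not know of an answer to either question for a general $\WW$-algebra.\\

In this paper we answer both questions for every simple Lie algebra. The first main result is Theorem \ref{Thm:Runge}.

\begin{quote}
\emph{Every smooth solution of $n$ flows of the hierarchy on $S^1\times[0,1]^n$ is a limit in $C^\infty(S^1\times[0,1]^n)$ of finite-gap solutions of the same flows.}
\end{quote}

Here $\Lambda$ is any homogeneous semisimple element of positive degree, and real solutions have real approximations. The second main result is Theorem \ref{Thm:complete}.

\begin{quote}
\emph{If $\Lambda$ is regular, then any two gauge invariant $C^1$ functionals which Poisson commute with the local Hamiltonians Poisson commute with each other.}
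\end{quote}

The functionals may be nonlocal and need only be defined on an open set. Thus the hierarchy has a unique maximal commutative extension. For affine $\WW$-algebras both results hold on the whole phase space. For fractional $\WW$-algebras they are proved on the invariant subset where the finitely many densities of positive degree are central and constant (Definition \ref{Def:adm}). The spectral curves of our finite-gap solutions are allowed to be singular.

The proof of the first result never solves an initial value problem for the nonlinear equation. A solution is a family of flat connections depending on a spectral parameter. We cut off this family on a large circle in the spectral plane and continue it outside by a block diagonal family. To keep the period, we correct the family inside the circle by terms which stay small at all times. The correction solves a nonlinear $\db$-equation.

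Several ingredients are classical. The formal diagonalization is that of \cite{DS}. Its convergence was related to the finite-gap property, for $n$-wave operators, by Haak, Schmidt and Schrader \cite{HSS}. The bounded sections of Lemma \ref{Lem:Lev} are built by the method of Levinson \cite{Le} and Beals-Coifman \cite{BC}. The contour integral in Section \ref{Sec:5} is in the spirit of the residue formulas for symplectic forms in \cite{KrP,Sch}.\\

\centerline{\textbf{Outline of this paper}}

Section \ref{Sec:2} recalls the hierarchies and gives a criterion for a solution to be finite-gap. Section \ref{Sec:3} contains the estimates for large spectral parameter, first in space and then in time. In Section \ref{Sec:4} we prove the approximation theorem and apply it to the Boussinesq equation and to time-periodic solutions. In Section \ref{Sec:5} we prove completeness.

\section{Lax operators and generalized Drinfel'd-Sokolov hierarchies}\label{Sec:2}

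\subsection{Lax operators and their normal forms}

Let $\g$ be a simple complex Lie algebra with a nondegenerate invariant form $(\cdot,\cdot)$, and let $S^1=\RR/\ZZ$. Fix a semisimple $h\in\g$ such that $\ad h$ has integer eigenvalues, with eigenspaces $\g_i$. Fix an integer $N$ larger than all these eigenvalues. Put
\[
\hg=\g((\zeta^{-1})),\qquad \hg^+=\g[\zeta],\qquad \hg^-=\zeta^{-1}\g[[\zeta^{-1}]],
\]
and write $v=v^++v^-$ accordingly. We grade $\hg$ by $\deg(a\zeta^j)=Nj-i$ for $a\in\g_i$. Lower indices, as in $\hg_{<0}$, refer to this degree. Then
\[
\hg^-\subset\hg_{<0},\qquad \hg^+\cap\hg_{<0}=\n:=\textstyle\bigoplus_{i>0}\g_i .
\]

We also use the variable $\lambda$ with $\zeta=\lambda^N$, and identify a function $v(\zeta)$ with $\lambda^{-\ad h}v(\lambda^N)$. This respects brackets and the form, and it turns the degree into the power of $\lambda$. The functions of $\lambda$ obtained in this way are the \emph{equivariant} ones:
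\[
v(\omega\lambda)=\omega^{-\ad h}v(\lambda),\qquad \omega=e^{2\pi i/N}.
\]
Estimates refer to the variable $\lambda$ unless we say otherwise.

Fix a nonzero element $\Lambda=\Lambda_*\lambda^d\in\hg$ with $d\geq1$ and $\Lambda_*\in\g$ semisimple. Let $\lv$ be the centralizer of $\Lambda_*$ in $\g$ and let $\z$ be the center of $\lv$. The weights $\alpha$ of $\z$ give a decomposition
\[
\g=\lv\oplus\m,\qquad \lv=\g^0,\qquad \m=\textstyle\bigoplus_{\alpha\neq0}\g^\alpha ,
\]
and $\alpha(\Lambda_*)\neq0$ for $\alpha\neq0$. We write $v=v^\lv+v^\m$. Let $\hl,\hz,\hat\m$ consist of the elements of $\hg$ with coefficients in $\lv,\z,\m$ as series in $\lambda$. We call $\Lambda$ \emph{regular} if $\lv$ is a Cartan subalgebra.

\begin{defn}
A \emph{Lax operator} is an operator $L=\partial_x+A$ with $A\in\Lambda+C^\infty(S^1,\hg^+\cap\hg_{<d})$. The group $\exp C^\infty(S^1,\n)$ acts on Lax operators by gauge transformations.
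\end{defn}

A \emph{real structure} is an involution $a\zeta^j\mapsto\kappa(a)(\pm\zeta)^j$ of $\hg$ which fixes $\Lambda$, where $\kappa$ is an antilinear involutive automorphism of $\g$ preserving each $\g_i$. Objects fixed by it are called real.

The following normal form is standard (\cite{DS,DHM}, \cite[Section 6]{Suh}). It is obtained degree by degree from the invertibility of $\ad\Lambda$ on $\hat\m$.

\begin{prop}\label{Prop:DS}
Let $A\in\Lambda+C^\infty(S^1,\hg_{<d})$. There is a unique $U\in C^\infty(S^1,\hat\m_{<0})$ such that
\[
e^{-\ad U}(\partial_x+A)=\partial_x+H,\qquad H\in\Lambda+C^\infty(S^1,\hl_{<d}).
\]
The components of $U$ and $H$ are differential polynomials in $A$, and $H_{>0}$ depends only on $A_{>0}$. If $U$ is allowed to take values in $\hg_{<0}$, then $e^{\ad U}$ is unique up to a right factor in $\exp\ad\hl_{<0}$.
\end{prop}

For $\beta\in\hz$ put $R_\beta=e^{\ad U}\beta$. It does not depend on the choice of $U$, and $[L,R_\beta]=0$.

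\begin{defn}\label{Def:adm}
A Lax operator is \emph{admissible} if $H_{>0}$ lies in $\hz$ and does not depend on $x$.
\end{defn}

This condition is also independent of the choice of $U$.

\begin{ex}\label{Ex:W}
\begin{enumerate}[(i)]
\item Let $(e,h,f)$ be an $\mathrm{sl}_2$-triple, let $N-2$ be the largest eigenvalue of $\ad h$, and let $p\in\g_{N-2}$. Suppose that
\[
\Lambda=\Lambda_m=-f\zeta^m-p\zeta^{m+1}
\]
is semisimple. Then $d=Nm+2$. The gauge invariant differential polynomials in $A$ form the fractional $\WW$-algebra $\WW(\g,\Lambda_m,1)$ of \cite{Suh}, where $z=\zeta^{-1}$. For $m=0$ they form the classical affine $\WW$-algebra of $(\g,f)$.

For $m=0$ every Lax operator is admissible. Indeed, $\hg_{-1}=\g_1$ and $\ad f$ is injective on $\g_1$. So $\hl_{-1}=0$, hence $\hl_1=0$ by duality, and $H_{>0}=\Lambda$. For $\g=\mathrm{sl}_2$ and $m=1$, admissibility says that the central element $\gamma_e+\gamma_{fz}$ of \cite[Section 6]{Suh} is constant.
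\item For $h=0$ and $N=d=1$ we get the AKNS, Manakov and $n$-wave operators. Again all Lax operators are admissible.
\end{enumerate}
\end{ex}

\subsection{Solutions and finite-gap solutions}

Fix $n\geq0$ and $b_1,\dots,b_n\in\hz_{\geq0}$. Put $X=S^1\times[0,1]^n$, with coordinates $(x,t)$, and $b=\sum_i b_i\,\dd t_i$. Other periods and boxes are obtained by rescaling $\Lambda$ and the $b_i$. Connections act on $\g$-valued functions through $\ad$.

\begin{defn}\label{Def:sol}
A \emph{solution} is a flat connection $\nabla=\dd+A\,\dd x+\sum_iB_i\,\dd t_i$ on $X$ with smooth $\hg^+$-valued coefficients, such that $L=\partial_x+A$ is an admissible Lax operator for each $t$ and $B_i-R_{b_i}$ takes values in $\hg_{<0}$.
\end{defn}

The last condition means that $B_i-R_{b_i}^+$ takes values in $\n$. So flatness gives the equations of the hierarchy,
\[
\partial_{t_i}L=[L,R_{b_i}^+]\quad\text{modulo gauge transformations}.
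\]
For $n=0$ a solution is just an admissible Lax operator.

\begin{lem}\label{Lem:normal}
For every solution there is $U\in C^\infty(X,\hg_{<0})$ such that
\begin{equation}\label{Eqn:normal}
e^{-\ad U}\,\nabla\, e^{\ad U}=\dd+H\,\dd x+b,
\end{equation}
where $H$ takes values in $\hl$ and does not depend on $t$.
\end{lem}

\begin{proof}
Apply Proposition \ref{Prop:DS} for each $t$. The $t_i$-component becomes $b_i+C_i$ with $C_i\in\hg_{<0}$. Flatness gives $(\partial_x+\ad H)C_i^\m=0$. The leading term of $C_i^\m$ then commutes with $\Lambda$, so $C_i^\m=0$. For each $x$, the connection $\dd+\sum C_i\,\dd t_i$ on the cube is flat with values in $\hl_{<0}$. Remove it by the gauge transformation which is the identity at $t=0$. Flatness now gives $\partial_{t_i}H=0$.
\end{proof}

\begin{defn}
A solution is \emph{finite-gap} if, for all $\beta$ in a subspace of finite codimension in $\hz_{\geq0}$, there is a function $V$ on $X$ with values in $\g[\zeta]$ such that $\nabla V=0$ and $V-R_\beta\in\hg_{<0}$. A solution is \emph{convergent} if $U$ in (\ref{Eqn:normal}) can be chosen holomorphic in $\lambda$ on a fixed neighborhood of $\infty$ and smooth on $X$.
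\end{defn}

Thus a finite-gap solution is stationary, modulo gauge, for a space of flows of finite codimension. This is Novikov's condition. The curves $\det(y-\ad V(\zeta))=0$ are its algebraic spectral curves.

\begin{prop}\label{Prop:fg}
A convergent solution is finite-gap.
\end{prop}

\begin{proof}
For $\zeta\in\CC$, let $\mathcal A(\zeta)\subset\g$ be the space of values at $(0,0)$ of the flat sections of $\nabla(\zeta)$. It is the fixed space of the monodromy, which is entire in $\zeta$. Off a discrete set, it therefore agrees with a holomorphic map from $\CC$ to a Grassmannian.

The monodromy of $\partial_x+\ad H$ on $\g^\alpha$ is $e^{-\alpha(H_{>0})}m_\alpha(\lambda)$, where $m_\alpha$ is holomorphic and invertible at $\infty$. For $\alpha\neq0$ and generic $\lambda$ it has no nonzero fixed vector. So for generic large $\lambda$ we have $\mathcal A=e^{\ad U(0,0)}\ker(m_0(\lambda)-1)$. Hence the map to the Grassmannian extends over $\infty$ and is rational. Choose $V_1,\dots,V_k\in\g[\zeta]$ which form a basis of $\mathcal A(\zeta)$ for generic $\zeta$.

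The parallel transport of (\ref{Eqn:normal}) on $\lv$ is holomorphic and invertible at $\lambda=\infty$, because $H_{>0}$ and $b$ are central. So a flat section which is meromorphic at $\infty$ at the point $(0,0)$ is meromorphic at every point of $X$, with the same degree. In particular the flat extensions of the $V_i$, which are entire in $\zeta$, are polynomial.

For $\beta\in\hz_{\geq0}$ write $R_\beta=\sum f_i(\zeta)V_i$, with $f_i$ meromorphic at $\infty$. Choose $j$ such that $\zeta^{-j}V_i\in\hg_{<0}$ for all $i$. The vanishing of the coefficients of $\zeta^{-1},\dots,\zeta^{-j}$ in all $f_i$ is a finite set of linear conditions on $\beta$. When they hold, $V=\sum f_i^+V_i$ has the required properties, where $f_i^+$ is the polynomial part of $f_i$.
\end{proof}

\section{Flat connections for large values of the spectral parameter}\label{Sec:3}

In this section and the next we fix a solution $\nabla$, an integer $s\geq4$ and a large integer $K$. Let $d_*$ be the maximum of $d$ and the degrees of the $b_i$.

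\begin{notation}
We write $\|\cdot\|_s$ for the $C^s$ norm on $X$ or on $S^1$. The letter $c$ denotes positive exponents which may depend on $s$, $\g$, $N$ and $d_*$, but \emph{not on $K$}. The letter $C$ denotes constants which may also depend on $\nabla$ and $K$. Both may change from line to line. We assume that $K$ is large compared with the finitely many exponents $c$ that occur. Finally, $r_0>1$ is a radius which we take as large as needed once $K$ is fixed.
\end{notation}

Let $U_K$ and $H_K$ be the sums of the terms of degree at least $-K-d_*$ of the series $U$ and $H$ in (\ref{Eqn:normal}), and put $T=e^{\ad U_K}$. Then $T=1+O(\lambda^{-1})$ and
\begin{equation}\label{Eqn:E}
T^{-1}\nabla T=\dd+(H_K+E)\,\dd x+b+E',\qquad \|E\|_s+\|E'\|_s\leq C|\lambda|^{-K}
\end{equation}
for $|\lambda|\geq1$. Here $E$ is a function, $E'=\sum E_i\,\dd t_i$, and both are holomorphic for $\lambda\neq0$.

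\subsection{Resonances and block diagonalization in space}

Let $D_\lambda=\partial_x+\ad H_K$ act on $\m$-valued periodic functions. Let $\Sigma$ be the set of $\lambda$ with $|\lambda|\geq1$ for which $D_\lambda$ is not invertible, and put
\[
\OO=\{\lambda:\ |\lambda|>r_0,\ \dist(\lambda,\Sigma)>|\lambda|^{-d-d_*-1}\}.
\]

\begin{lem}\label{Lem:res}
The set $\Sigma$ has $O(r^d)$ points with $|\lambda|\leq r$. For $\lambda\in\OO$, the solution of $D_\lambda u=v$ satisfies
\[
\|u\|_0\leq C|\lambda|^c\|v\|_0,\qquad \|u\|_s+\|\partial_xu\|_s\leq C|\lambda|^c\|v\|_s .
\]
The exponent in the first estimate does not depend on $s$.
\end{lem}

\begin{proof}
As before, the monodromy of $D_\lambda$ on $\g^\alpha$ is $M_\alpha=e^{-\alpha(H_{>0})}m_\alpha(\lambda)$, where now $m_\alpha$ is holomorphic and invertible for $0<|\lambda|\leq\infty$. The eigenvalues of $m_\alpha$ are convergent Puiseux series in $\lambda^{-1}$ with nonzero constant terms. So in a sector near $\infty$ the eigenvalues of $M_\alpha$ are $e^{-\psi}$, where
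\[
\psi=\alpha(\Lambda_*)\lambda^d(1+o(1)),\qquad \psi'=d\,\alpha(\Lambda_*)\lambda^{d-1}(1+o(1)).
\]
The set $\Sigma$ is discrete and is given near $\infty$ by the conditions $\psi\in2\pi i\ZZ$. The first claim follows.

If $\dist(\psi(\lambda),2\pi i\ZZ)=\eta\leq1$, then $\dist(\lambda,\Sigma)\leq C\eta$ by the inverse function theorem. Hence $\dist(\psi,2\pi i\ZZ)\geq C^{-1}|\lambda|^{-c}$ on $\OO$. Suppose that $\re\alpha(H_{>0})\geq0$. Then the transport from $x$ to $x'\in[x,x+1]$ is uniformly bounded, and $\|(1-M_\alpha)^{-1}\|\leq C|\lambda|^c$ by Cramer's rule. Variation of constants gives the first estimate. If $\re\alpha(H_{>0})<0$, we integrate in the opposite direction. The second estimate follows by differentiating the equation, whose coefficients do not depend on $t$.
\end{proof}

For $\vartheta\in(-1,0)$ and $r>0$ put
\begin{gather*}
\mathcal S=\{\lambda:\ |\lambda|>r_0,\ |\re\alpha(b_i(\lambda))-\vartheta|\leq|\lambda|^{-d-1}\text{ for some }\alpha,\ i\},\\
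Z_r=\{\lambda:\ r\leq|\lambda|\leq r+r^{-d-1}\}.
\end{gather*}
The set $\mathcal S$ is a neighborhood of shifted Stokes curves of the time equations.

\begin{lem}\label{Lem:avoid}
We can choose $\vartheta$ and $r_0$ so that $\mathcal S\subset\OO$. There are arbitrarily large $r$ with $Z_r\subset\OO$.
\end{lem}

\begin{proof}
Near $\infty$ the complement of $\OO$ is covered by discs with centers $\lambda_j\in\Sigma$ and radii $2|\lambda_j|^{-d-d_*-1}$. On the $j$-th disc each $\alpha(b_i)$ varies by at most $C|\lambda_j|^{-d-1}$. So the $\vartheta$ for which $\mathcal S$ meets this disc form a set of measure at most $C|\lambda_j|^{-d-1}$. The same bound holds for the set of $r$ for which $Z_r$ meets it. By Lemma \ref{Lem:res}, $\sum_j|\lambda_j|^{-d-1}<\infty$. Hence for almost every $\vartheta$ the set $\mathcal S$ meets only finitely many discs, and the excluded radii have finite measure.
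\end{proof}

We fix such a $\vartheta$. For $y\in C^s(X,\g)$ put $y_0=y|_{t=0}$ and
\[
\nabla_y=\dd+(H_K+y)\,\dd x+b+E' .
\]

\begin{lem}\label{Lem:block}
There is an exponent $c'$, independent of $K$, with the following property. For $\lambda\in\OO$ and $\|y\|_s\leq|\lambda|^{-c'}$ there are $w(\lambda,y)\in C^{s-1}(X,\g)$ and $Q(\lambda,y_0)\in C^s(S^1,\lv)$, holomorphic in their arguments, such that:
\begin{enumerate}[(i)]
\item $\|w\|_{s-1}\leq C|\lambda|^c(\|y\|_s+|\lambda|^{-K})$ and $\|\partial_yw\|\leq C|\lambda|^c$;
\item $\|\partial_y^jQ\|\leq C|\lambda|^c\|y_0\|_s^{2-j}$ for $j=0,1,2$;
\item if $\nabla_y$ is flat, then
\[
e^{-\ad w}\,\nabla_y\,e^{\ad w}=\dd+\big(H_K+y_0^\lv+Q(\lambda,y_0)\big)\dd x+b .
\]
\end{enumerate}
If $y$ is smooth, so are $w$ and $Q$.
\end{lem}

\begin{proof}
Consider small $\m$-valued functions $u$ on $X$, with the norm $\|u\|=\|u\|_s+\|\partial_xu\|_s$. We have
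\[
e^{-\ad u}(\partial_x+H_K+y)=\partial_x+H_K+y+D_\lambda u+q(u,y),
\]
where $q$ is holomorphic and $\|q\|_s\leq C(|\lambda|^d\|u\|^2+\|u\|\,\|y\|_s)$. The $\m$-component vanishes exactly when $u=-D_\lambda^{-1}(y+q(u,y))^\m$. By Lemma \ref{Lem:res}, if $c'$ is large and $\|y\|_s\leq2|\lambda|^{-c'}$, the right side is a contraction of a ball of radius $C|\lambda|^c\|y\|_s$. Its fixed point $u$ is holomorphic in $(\lambda,y)$, and $u|_{t=0}$ depends only on $\lambda$ and $y_0$. Put $H'=H_K+y^\lv+q^\lv$ and $Q=q^\lv|_{t=0}$.

After this gauge transformation the $t_i$-component of $\nabla_y$ is $b_i+C_i$, with $\|C_i\|_{s-1}\leq C|\lambda|^c(\|y\|_s+|\lambda|^{-K})$. Let $k(x,t)$ be the parallel transport of $\dd+\sum C_i^\lv\,\dd t_i$ along the segment from $(x,0)$ to $(x,t)$. Define the small function $w$ by $e^{\ad w}=e^{\ad u}k$. The bounds on $w$ and $Q$ are now clear, and those on their derivatives follow from Cauchy's estimates.

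If $\nabla_y$ is flat, then $(\partial_x+\ad H')C_i^\m=0$. This operator is a small perturbation of $D_\lambda$, so it is invertible and $C_i^\m=0$. The rest of the proof of Lemma \ref{Lem:normal} gives (iii). The last claim holds because $u$ solves an ordinary differential equation in $x$ and depends smoothly on the parameter $t$.
\end{proof}

\subsection{Bounded flat sections in time}

Let $\nabla'=\dd_t+b+E'$ be the restriction of (\ref{Eqn:E}) to the cubes $x=\mathrm{const}$. It is flat. The flatness of $\nabla_y$ is an affine condition on $y$, namely
\begin{equation}\label{Eqn:affine}
\nabla_{E+\gamma}\text{ is flat}\quad\Longleftrightarrow\quad\nabla'\gamma=0 .
\end{equation}
A general solution of $\nabla'\gamma=0$ is exponentially large in $\lambda$. We need solutions of polynomial size.

\begin{lem}\label{Lem:Lev}
For $|\lambda|>r_0$ there are linear maps $\Gamma(\lambda):C^s(S^1,\lv)\to C^s(X,\g)$, smooth in $\lambda$ and holomorphic off $\mathcal S$, such that
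\[
\nabla'(\Gamma\eta)=0,\qquad (\Gamma\eta)^\lv|_{t=0}=\eta,\qquad \|\Gamma\|+\|\partial_{\bar\lambda}\Gamma\|\leq C|\lambda|^c .
\]
\end{lem}

\begin{proof}
On $\g^\alpha$-valued forms on the cube, $\nabla^0=\dd_t+b$ equals $e^{-\xi\cdot t}\,\dd_t\,e^{\xi\cdot t}$, where $\xi_i=\alpha(b_i(\lambda))$. For a vertex $v\in\{0,1\}^n$, conjugate the Poincar\'e homotopy centered at $v$ in the same way. On $j$-forms this gives
\[
(P_v\phi)(t)=\int_0^1e^{-(1-\tau)\xi\cdot(t-v)}\,\tau^{j-1}\,\iota_{t-v}\phi(v+\tau(t-v))\,\dd\tau ,
\]
and $\nabla^0P_v+P_v\nabla^0=1$ for $j\geq1$.

Take a smooth $\theta:\RR\to[0,1]$ which is $0$ on $(-\infty,-1]$ and $1$ on $[1,\infty)$. Put $\theta_i=\theta(|\lambda|^{d+1}(\re\xi_i-\vartheta))$, and define $P$ on $\g^\alpha$-valued forms by
\[
P=\sum_v\Big(\prod_{v_i=0}\theta_i\prod_{v_i=1}(1-\theta_i)\Big)P_v .
\]
The weights add up to $1$, so $P$ is again a homotopy. If the weight of $v$ is nonzero, then $\re\xi_i\,(t_i-v_i)\geq-2$ for every $i$. So the exponential in $P_v$ is bounded. It follows that $P$ and $\partial_{\bar\lambda}P$ have norm at most $C|\lambda|^c$ on $C^0$ and on $C^s$. Moreover $P$ is holomorphic off $\mathcal S$. For $\alpha=0$ we have $P=P_0$, because $\vartheta<0$.

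By (\ref{Eqn:E}), the equation $\gamma=\eta-P[E',\gamma]$ is solved by a Neumann series. Put $\Gamma\eta=\gamma$. All claims except flatness are immediate. Let $\phi=\nabla'\gamma$. Since $\nabla^0\eta=0$, the homotopy formula gives $\phi=P\nabla^0[E',\gamma]=P\nabla^0\phi$. Since $\nabla'\phi=0$, this equals $-P[E'\wedge\phi]$. The operator on the right has norm less than $1$, so $\phi=0$.
\end{proof}

\section{Approximation of smooth solutions by finite-gap solutions}\label{Sec:4}

The following theorem is the first main result of the paper.

\begin{thm}\label{Thm:Runge}
Let $\nabla$ be a solution on $X=S^1\times[0,1]^n$. Then $\nabla$ is a limit in $C^\infty(X)$ of convergent, hence finite-gap, solutions of the same flows on $X$. They have normal forms with the same part $H_{\geq0}$ as $\nabla$. If $\nabla$ and the $b_i$ are real, they can be chosen real.
\end{thm}

The generators of the $\WW$-algebra are differential polynomials in $A$, so they converge in $C^\infty(X)$ too.

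For the proof we choose radii $r_0<r<R$ with $Z_r,Z_R\subset\OO$. First $r$ will be fixed, and then $R$ will tend to infinity. Constants $C$ do not depend on $r$ or $R$, and constants $C_r$ do not depend on $R$. Let $\chi_r$ be a smooth radial function with values in $[0,1]$ which is $1$ inside $Z_r$ and $0$ outside $Z_r$, with $|\db\chi_r|\leq Cr^{d+1}$. Define $\chi_R$ in the same way. Put
\[
Z=Z_r\cup Z_R\cup\big(\mathcal S\cap\{r\leq|\lambda|\leq R\}\big),\qquad \OO_R=\OO\cap\{|\lambda|<R+2\}.
\]
Then $Z$ is a compact subset of the open set $\OO_R$.

Every construction below commutes with the rotation $\lambda\mapsto\omega\lambda$ combined with $\omega^{-\ad h}$. It also commutes with the real structure, if there is one. Indeed, these symmetries permute the functions $\re\alpha(b_i(\lambda))$ for each $i$, the cutoffs are radial, and the fixed points we use are unique.

\subsection{A family of flat connections}

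The maps $\Gamma$ are only defined for large $\lambda$. For $|\lambda|\leq r$ we use other flat sections. Choose a basis $e_k$ of $\lv$ and integers $0\leq j_k<N$ such that $\beta_k=e_k\lambda^{j_k}\in\hl$. Define $J(x,\lambda):\lv\to\g$ by
\begin{equation}\label{Eqn:J}
Je_k=\lambda^{-j_k}\,T^{-1}(T\beta_k)^+\big|_{t=0},
\end{equation}
and put $\Pi\ep=(J\ep)^\lv$. These maps do not depend on the basis. Since $\hg^-\subset\hg_{<0}$, we have $Je_k=e_k+O(\lambda^{-1})$. So $J$ and $\Pi$ are holomorphic for $0<|\lambda|\leq\infty$, and $\Pi=1+O(\lambda^{-1})$.

For $\ep\in C^s(S^1,\lv)$, let $\Gamma_0\ep$ be the solution of $\nabla'\gamma=0$ with $\gamma|_{t=0}=J\ep$. Put
\[
\Phi(\lambda)=\chi_r\Gamma_0+(1-\chi_r)\Gamma\Pi,\qquad \Phi_0\ep=(\Phi\ep)|_{t=0}.
\]
Then $\nabla'(\Phi\ep)=0$ and $(\Phi_0\ep)^\lv=\Pi\ep$. The family $\Phi$ is holomorphic on $\{0<|\lambda|\leq R\}\setminus Z$. For $|\lambda|\geq1$,
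\begin{equation}\label{Eqn:Phi}
\|\Phi_0\|+\|\partial_{\bar\lambda}\Phi_0\|\leq C|\lambda|^c,\qquad
\|\Phi\|+\|\partial_{\bar\lambda}\Phi\|\leq C_r|\lambda|^c .
\end{equation}
It is important that the first constant does not depend on $r$.

Let $\|\ep\|_s\leq R^{-K/2}$ and $y=E+\Phi\ep$. The connection $\nabla_y$ is flat by (\ref{Eqn:affine}). If $R$ is large, Lemma \ref{Lem:block} applies to it for all $\lambda\in\OO_R$. The $\dd x$-component of its normal form is $H_K+\Pi\ep+\rho(\lambda,\ep)$, where
\[
\rho(\lambda,\ep)=E^\lv|_{t=0}+Q\big(\lambda,E|_{t=0}+\Phi_0\ep\big).
\]
The function $\rho$ is holomorphic in $\ep$. It is holomorphic in $\lambda$ where $\Phi$ is, and $\rho(\lambda,0)$ is holomorphic on all of $\OO_R$.

\subsection{The $\db$-equation}

We now let $\ep$ depend on $\lambda$, so that the normal form continues holomorphically to $\lambda=\infty$.

\begin{prop}\label{Prop:dbar}
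If $r$ is large and $R$ is large compared with $r$, there is a smooth equivariant function $\ep(x,\lambda)$ on $S^1\times\CC$ with values in $\lv$ such that:
\begin{enumerate}[(i)]
\item $\ep$ is holomorphic off $Z$ and vanishes at $\infty$;
\item $\|\ep\|_s+\|\db\ep\|_s\leq CR^{c-K}$ for all $\lambda$;
\item $\mu=H_K+\Pi\ep+\chi_R\,\rho(\lambda,\ep)$ is holomorphic on $\OO_R\cup\{|\lambda|>R\}$.
\end{enumerate}
\end{prop}

\begin{proof}
By the chain rule, $\db\mu=0$ is equivalent to
\begin{equation}\label{Eqn:dbar}
\db\ep=\mathcal G(\lambda,\ep):=-(\Pi+\chi_R\,\partial_\ep\rho)^{-1}\,\partial_{\bar\lambda}(\chi_R\rho),
\end{equation}
where the last derivative is taken at fixed $\ep$. The function $\mathcal G$ vanishes for $\lambda\notin Z$, and we extend it by zero. We have $\partial_\ep\rho=\partial_yQ\circ\Phi_0$ and $\partial_{\bar\lambda}\rho=\partial_yQ\big((\partial_{\bar\lambda}\Phi_0)\ep\big)$. By Lemma \ref{Lem:block}(ii), (\ref{Eqn:E}) and (\ref{Eqn:Phi}), for $\|\ep\|_s\leq R^{-K/2}$ the inverse in (\ref{Eqn:dbar}) is bounded and
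\[
\|\partial_\ep\mathcal G\|\leq C|\lambda|^c\big(|\lambda|^{-K}+R^{-K/2}\big).
\]
Also $\mathcal G(\lambda,0)$ is supported in $Z_R$, and $\|\mathcal G(\lambda,0)\|_s\leq CR^{c-K}$.

Consider the map
\[
\ep\longmapsto\frac1\pi\int_Z\frac{\mathcal G(\lambda',\ep(\lambda'))}{\lambda-\lambda'}\,\dd^2\lambda'
\]
on the ball of radius $R^{-K/2}$ in the space of bounded continuous functions from $\CC$ to $C^s(S^1,\lv)$. Since $Z\subset\{r\leq|\lambda|\leq R+1\}$, its Lipschitz constant is at most $C(r^{c-K}+R^{c-K/2})$. This is less than $\frac12$ for large $r$ and $R$. The image of $0$ has norm at most $CR^{c-K}$. So the map is a contraction of the ball. Its fixed point solves (\ref{Eqn:dbar}) and satisfies (i) and (ii).

It remains to check smoothness. Translate all the data by $\tau$ in the variable $x$. This does not change $\OO$ or $Z$, and the contraction depends smoothly on $\tau$ because the data are smooth. Its fixed point is $\ep(x+\tau,\lambda)$, which is therefore smooth in $\tau$. So $\ep$ is smooth in $x$. Elliptic regularity for (\ref{Eqn:dbar}) and its $x$-derivatives gives smoothness in $(x,\lambda)$.
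\end{proof}

\subsection{Proof of Theorem \ref{Thm:Runge}}

Fix $r$ as in Proposition \ref{Prop:dbar}. Put $w=w(\lambda,E+\Phi\ep)$ and $S=Te^{\chi_R\ad w}$, with $\ep=\ep(\cdot,\lambda)$. Define a family of connections on $X$ by
\begin{equation}\label{Eqn:glue}
\widetilde\nabla=
\begin{cases}
\nabla+(T\Phi\ep)\,\dd x&\text{if }0<|\lambda|\leq R,\\
S\,(\dd+\mu\,\dd x+b)\,S^{-1}&\text{if }\lambda\in\OO_R\text{ or }|\lambda|>R .
\end{cases}
\end{equation}
The two formulas agree on the overlap by Lemma \ref{Lem:block}(iii). The first connection is flat by (\ref{Eqn:affine}). The second is flat because $\mu$ takes values in $\lv$ and does not depend on $t$. The family is equivariant, so it may be viewed as a function of $\zeta$. It is holomorphic off $Z$.

It also extends holomorphically to $\zeta=0$. Indeed, write $\ep=\sum\ep_ke_k$. For $|\lambda|<r$ the function $\ep$ is holomorphic and equivariant, and $0\leq j_k<N$. So $\lambda^{-j_k}\ep_k$ is a holomorphic function of $\zeta$. By (\ref{Eqn:J}),
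\[
T\Phi\ep|_{t=0}=\sum_k\lambda^{-j_k}\ep_k\,(T\beta_k)^+|_{t=0}
\]
is holomorphic in $\zeta$ on this disc. The function $T\Phi\ep$ is obtained from it by the parallel transport of $\nabla$ in $t$, which is entire in $\zeta$. Together with the maximum principle, this also shows that, as functions of $\zeta$,
\begin{equation}\label{Eqn:inner}
\|\widetilde\nabla-\nabla\|_s\leq CR^{c-K}\qquad\text{for }|\zeta|\leq1 .
\end{equation}

We now make the family holomorphic by a gauge transformation. Define $\nu$ on $\OO_R$ by $\ad\nu=-(\db S)S^{-1}$. It vanishes off $Z$, and we extend it by zero. Then
\begin{equation}\label{Eqn:comm}
[\db+\ad\nu,\widetilde\nabla]=0 .
\end{equation}
On $\OO_R$ this follows from $\db\mu=0$ by conjugation with $S$, and off $Z$ it is clear. We have
\[
\db(\chi_Rw)=(\db\chi_R)\,w+\chi_R\,\partial_yw\big(\db(\Phi\ep)\big),
\]
and the first term is supported in $Z_R$. Lemma \ref{Lem:block}(i), (\ref{Eqn:Phi}) and Proposition \ref{Prop:dbar}(ii) give $\|\nu\|_{s-1}\leq C_rR^{c-K}$.

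Pass to the variable $\zeta$, regarding $\nu\,\dd\bar\lambda$ as a $(0,1)$-form. This changes the last estimate only by a fixed power of $R$. For large $R$, the Neumann series of the Cauchy transform gives a smooth function $g(x,t,\zeta)$ with values in $\mathrm{End}(\g)$ such that
\begin{equation}\label{Eqn:g}
(\db+\ad\nu)g=0,\qquad g|_{\zeta=\infty}=1,\qquad \|g-1\|_{s-1}\leq C_rR^{c-K}.
\end{equation}
For $u,v\in\g$, the function $g^{-1}[gu,gv]$ is entire in $\zeta$ and equals $[u,v]$ at $\infty$. Hence $g$ takes values in $\mathrm{Aut}(\g)$. Put
\[
\nabla^R=g^{-1}\widetilde\nabla g .
\]
This is a flat $\g$-valued connection on $X$. By (\ref{Eqn:comm}) its coefficients are entire in $\zeta$.

Near $\infty$ the function $g$ is the exponential of a convergent element of $\ad\hg^-$, and $S=T$. Since $\hg^-\subset\hg_{<0}$, we can write $g^{-1}T=e^{\ad U^R}$ with a convergent $U^R\in\hg_{<0}$. Then
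\[
e^{-\ad U^R}\,\nabla^R\,e^{\ad U^R}=\dd+(H_K+\Pi\ep)\,\dd x+b,\qquad \Pi\ep\in\hl_{<0}.
\]
So the coefficients of $\nabla^R$ have at most poles at $\infty$, and they are polynomials in $\zeta$. The same formula shows that $\nabla^R$ satisfies all conditions of Definition \ref{Def:sol}, is convergent, and has the same $H_{\geq0}$ as $\nabla$.

By (\ref{Eqn:inner}) and (\ref{Eqn:g}), we have $\|\nabla^R-\nabla\|_{s-2}\leq C_rR^{c-K}$ for $|\zeta|\leq1$. The degrees in $\zeta$ are bounded independently of $R$, and Cauchy's formula gives the same bound for each coefficient. Since $K>c$, we get $\nabla^R\to\nabla$ in $C^{s-2}(X)$ as $R\to\infty$. As $s$ is arbitrary, the theorem follows. \qed

\subsection{Examples}

\begin{ex}
For $\g=\mathrm{sl}_k$, $f$ principal and $m=0$, the theorem applies to all complex linear combinations of the Gelfand-Dickey flows of $\partial^k+u_2\partial^{k-2}+\dots+u_k$. Take $k=3$, formally skew-adjoint operators, and $i$ times the second flow. This is the bad Boussinesq system
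\[
u_t=v_x,\qquad 3v_t=(u_{xx}+2u^2)_x
\]
for real $u$ and $v$. Its initial value problem is ill-posed. Nevertheless every smooth solution on $S^1\times[0,t_0]$ is a $C^\infty$ limit of real finite-gap solutions which are smooth on the same cylinder.
\end{ex}

The fractional hierarchies give a result in which the roles of space and time are exchanged.

\begin{cor}
Let $f$ be principal and $m\geq1$. Consider the flow of the Drinfel'd-Sokolov hierarchy given by a nonzero multiple $b$ of $\Lambda_m$. Every smooth solution on a compact space interval which is periodic in time is a $C^\infty$ limit of finite-gap solutions with the same time period. In particular this holds for the real and for the complex KdV equation.
\end{cor}

\begin{proof}
Denote space by $y$ and time by $\tau$. In the canonical gauge the solution is a flat connection $\dd+A\,\dd y+B\,\dd\tau$, periodic in $\tau$. The series $U$ of Proposition \ref{Prop:DS} is a differential polynomial in $A$, so it is periodic too. Here $\hl_0=\hl_1=0$. As in Lemma \ref{Lem:normal}, conjugation by $e^{\ad U}$ turns the connection into $\dd+\Lambda_0\,\dd y+b\,\dd\tau$ modulo $\hl_{<0}$. So, with $x=\tau$ and $t_1=y$, it is a solution in the sense of Definition \ref{Def:sol} for $\Lambda=b$ and $b_1=\Lambda_0$.

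The approximations given by Theorem \ref{Thm:Runge} have the same normal form modulo $\hl_{<0}$. Hence they solve the original equation. The series $R_\beta$ are the same for both choices of the space variable, so their polynomial flat sections make them finite-gap in $y$ as well. The KdV equation is the case $\g=\mathrm{sl}_2$, $m=1$.
\end{proof}

\section{Completeness of the hierarchies}\label{Sec:5}

In this section $\Lambda$ is regular, so $\lv=\z$. We work either with all Lax operators or with the real ones, in the $C^\infty$ topology.

\subsection{The Poisson bracket and first integrals}

Let $\langle u,v\rangle$ be the coefficient of $\zeta^0$ in $\int_{S^1}(u,v)\,\dd x$. By a \emph{functional} we mean a function $F$ on an open set of Lax operators whose derivative has the form $\dd F(v)=\langle a_F,v\rangle$, where $a_F\in C^\infty(S^1,\g[\zeta^{-1}])$ depends continuously on $L$. In the real case $\dd F$ is extended complex linearly. We write $a_F=a_F^++a_F^-$, so that $a_F^+$ does not depend on $\zeta$.

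We call $F$ \emph{gauge invariant} if $\dd F([L,u])=0$ for all $u\in C^\infty(S^1,\n\oplus\hl_0)$. For such functionals the bracket is
\begin{equation}\label{Eqn:bracket}
\{F,G\}=\langle a_F^+,[a_G^+,L]\rangle-\langle a_F^-,[a_G^-,L]\rangle .
\end{equation}
This is the second bracket of \cite{BDHM} and \cite[Section 4]{Suh}. For $m=0$ in Example \ref{Ex:W}(i) it is the usual bracket of the affine $\WW$-algebra.

\begin{rem}
If $f$ is distinguished, for instance principal, then $\hl_0=0$ and this is the usual gauge invariance. In general the summand $\hl_0$ cannot be omitted. For AKNS operators the diagonal part of $A$ commutes with the hierarchy, but it generates a Heisenberg algebra.
\end{rem}

Let $q_F$ be the part of $[L,a_F]$ with nonpositive powers of $\zeta$. Gauge invariance says that
\begin{equation}\label{Eqn:q}
q_F\in\hg_{\leq0},\qquad q_F^\lv\in\hl_{<0}.
\end{equation}
Put
\begin{equation}\label{Eqn:X}
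X_F=q_F-[L,a_F^-].
\end{equation}
Then $X_F$ has degree less than $d$, and $X_F-[L,a_F^+]\in\zeta\g[\zeta]$. So $X_F$ is tangent to the space of Lax operators, and
\begin{equation}\label{Eqn:X0}
\{F,G\}=\dd G(X_F),\qquad X_F|_{\zeta=0}=[L,a_F^+]|_{\zeta=0}.
\end{equation}

The Hamiltonians of the hierarchy are $\mathcal H_\beta=\langle\beta,H\rangle$ for $\beta\in\hl_{>0}$. They satisfy $\dd\mathcal H_\beta(v)=\langle R_\beta,v\rangle$, generate the flows $[L,R_\beta^+]$ and are in involution \cite{BDHM,DS,Suh}.

\begin{defn}
A \emph{first integral} is a gauge invariant functional $F$ such that $\{F,\mathcal H_\beta\}=0$ at all admissible operators in its domain, for all $\beta\in\hl_{>0}$.
\end{defn}

\subsection{Monodromy of Lax operators}

Let $\mathbf G$ be the simply connected group of $\g$. Let $\Psi(x,\zeta)\in\mathbf G$ solve $L\Psi=0$ with $\Psi(0,\zeta)=1$, and put $M(\zeta)=\Psi(1,\zeta)$. The variation of $M$ along a tangent vector $v$ is given by
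\begin{equation}\label{Eqn:dM}
M^{-1}\delta M=-\int_0^1\Ad\Psi^{-1}\,v\,\dd x .
\end{equation}
For each finite dimensional representation $\pi$ and each $\zeta$, the function $\tr\pi(M(\zeta))$ is a first integral, in general a nonlocal one.

An element of $\mathbf G$ is regular if the dimension of its centralizer is the rank of $\g$. We use two theorems of Steinberg \cite{St}. The irregular elements form a closed subvariety of codimension $3$. At a regular element the differentials of the fundamental characters are linearly independent, so their common kernel is the tangent space of the conjugacy class.

\begin{lem}\label{Lem:iso}
Let $F$ be a first integral. At every admissible operator in its domain, $\{F,\tr\pi(M(\zeta))\}=0$ for all $\pi$ and $\zeta$.
\end{lem}

\begin{proof}
By continuity and Theorem \ref{Thm:Runge} with $n=0$, we may assume that $L$ is convergent. We have $\langle R_\beta,X_F\rangle=0$ for every homogeneous $\beta\in\hl$. For positive degrees this is the hypothesis. For the other degrees it follows from (\ref{Eqn:q}), since $\langle R_\beta,X_F\rangle=\langle R_\beta,q_F\rangle$. So the convergent series $\int(e^{-\ad U}X_F)^\lv\,\dd x$ is zero.

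For large $\lambda$ we compute the variation of $\tr\pi(M)$ in the gauge $\partial_x+H$. There the fundamental solution lies in the maximal torus, and root vectors have zero diagonal in $\pi$. By (\ref{Eqn:dM}), the variation depends only on the integral above. So it vanishes for large $\zeta$. Being entire, it vanishes for all $\zeta$.
\end{proof}

\begin{lem}\label{Lem:generic}
The admissible operators for which $M(\zeta)$ is regular for all $\zeta\in\CC$ are dense among the admissible operators.
\end{lem}

\begin{proof}
The admissible operators form a closed subset of an affine Fr\'echet space. By Baire's theorem it suffices to treat $\zeta$ in a compact disc $\Delta$, where the condition is open.

Let $L=\partial_x+\sum_iA_i\zeta^i$ be admissible. For smooth periodic functions $\tau$ and $y$ with values in $\zeta^{-1}\g[\zeta^{-1}]$ and $\g_0\oplus\n$, put
\[
L_{\tau,y}=\partial_x+(e^{\ad\tau}L-\partial_x)^++y .
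\]
This Lax operator differs from $e^{\ad\tau}L$ only in degrees at most $0$, so it is admissible. Its variation at $(0,0)$ is $[\tau,A]^++y$.

We claim that for each $\zeta_0$ the resulting variations (\ref{Eqn:dM}) span $\g$. Otherwise there is a nonzero solution $V$ of $[L(\zeta_0),V]=0$ on $[0,1]$ which is orthogonal to all $[\tau,A]^+(\zeta_0)+y$. Varying $y$, we see that $V$ takes values in $\n$. Taking $\tau$ proportional to $\zeta^{-j}$, we get $[\sum_{i\geq j}A_i\zeta_0^{i-j},V]=0$ for all $j\geq1$. Hence $[A_i,V]=0$ for $i\geq1$, and $[L,V]=0$ for all $\zeta$. The component of $V$ of highest degree therefore commutes with $\Lambda$. It is nilpotent and lies in the Cartan subalgebra $\lv$, so it is zero. This contradiction proves the claim.

By compactness, there is a family of pairs $(\tau,y)$, linear in $\sigma\in\CC^k$, such that $(\sigma,\zeta)\mapsto M$ is a submersion near $\{0\}\times\Delta$. In the real case we choose it real for $\sigma\in\RR^k$. The pairs $(\sigma,\zeta)$ near $\{0\}\times\Delta$ with irregular $M$ form an analytic set of dimension at most $k-2$. Its projection to $\CC^k$ lies in countably many complex submanifolds of positive codimension, so it meets $\RR^k$ in a set of measure zero. Hence there are arbitrarily small real $\sigma$ for which $M$ is regular on $\Delta$.
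\end{proof}

\subsection{Commutativity of first integrals}

We can now prove the second main result.

\begin{thm}\label{Thm:complete}
Let $\Lambda$ be regular and let $F$ and $G$ be first integrals on the same open set. Then $\{F,G\}=0$ at every admissible operator in this set.
\end{thm}

\begin{proof}
By continuity and Lemma \ref{Lem:generic}, we may assume that $M(\zeta)$ is regular for all $\zeta$. By Lemma \ref{Lem:iso} and Steinberg's theorem, the variation of $M(\zeta)$ along $X_F$ is tangent to the conjugacy class. By (\ref{Eqn:dM}) and variation of constants, this means that
\[
[L(\zeta),\xi]=X_F(\zeta)
\]
has a periodic solution $\xi$. Since $1-\Ad M(\zeta)$ has constant rank, $\xi$ can locally be chosen holomorphic in $\zeta$. The same holds for $G$, so $X_G(\zeta)$ is orthogonal to the periodic kernel of $\ad L(\zeta)$. Therefore
\[
\varphi(\zeta)=\int_{S^1}(\xi,X_G(\zeta))\,\dd x
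\]
does not depend on the choice of $\xi$ and is entire. By (\ref{Eqn:X0}), $\varphi(0)=\langle a_F^+,X_G\rangle$.

For $\zeta\neq0$ write $\xi=\eta-a_F^-$. By (\ref{Eqn:X}), $[L,\eta]=q_F$. Using (\ref{Eqn:X}) for $G$ and integrating by parts, we get
\[
\varphi(\zeta)=\int(\eta,q_G)\,\dd x+\int(q_F,a_G^-)\,\dd x-\int(a_F^-,X_G)\,\dd x .
\]
Take the mean value over a circle $|\zeta|=R^N$. The left side gives $\varphi(0)$. The second term on the right contains only negative powers of $\zeta$, and the third gives $-\langle a_F^-,X_G\rangle$. Hence
\begin{equation}\label{Eqn:mean}
\{G,F\}=\langle a_F,X_G\rangle=\text{ the mean value of }\int(\eta,q_G)\,\dd x\text{ over }|\lambda|=R .
\end{equation}

Now use Section \ref{Sec:3} with $n=0$ and large $s$, and let $R\to\infty$ with $Z_R\subset\OO$. Apply Lemma \ref{Lem:block} with $y=E$, and put $S=Te^{\ad w}$. On the circle $|\lambda|=R$ we get
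\[
S^{-1}LS=\partial_x+H',\qquad S=1+O(R^{-1}),\qquad H'=H_K+O(R^{c-K})
\]
in $C^{s-1}$, where $H'$ takes values in $\lv$. Put $\tilde\eta=S^{-1}\eta$ and $\tilde q=S^{-1}q_F$. By (\ref{Eqn:q}), $\tilde q=O(1)$ and $\tilde q^\lv=O(R^{-1})$.

The $\lv$-component of the equation for $\eta$ is $\partial_x\tilde\eta^\lv=\tilde q^\lv$. We are free to add a constant to $\tilde\eta^\lv$, so we may take $\tilde\eta^\lv=O(R^{-1})$. The $\m$-component is $\tilde\eta^\m=D^{-1}\tilde q^\m$, where $D=\partial_x+\ad H'$. This operator satisfies the first estimate of Lemma \ref{Lem:res}. On $\m$ we have $(\ad H')^{-1}=O(R^{-d})$ in $C^{s-1}$, and
\[
D^{-1}v=(\ad H')^{-1}v-D^{-1}\partial_x\big((\ad H')^{-1}v\big).
\]
Each application of this identity gains a factor $R^{-d}$ in the remainder and uses one derivative. The exponent in the $C^0$ bound for $D^{-1}$ does not depend on $s$. So for large $s$ we obtain $\tilde\eta^\m=O(R^{-d})$ in $C^0$.

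Thus $\eta=O(R^{-1})$, while $q_G=O(1)$ by (\ref{Eqn:q}). The right side of (\ref{Eqn:mean}) tends to $0$, and the left side does not depend on $R$.
\end{proof}

\begin{cor}
Consider the classical affine $\WW$-algebra of $(\g,f)$, and suppose that $\Lambda_0$ is regular semisimple. On every open subset of the periodic phase space, the first integrals form a maximal Poisson commutative family of gauge invariant functionals. It is the only such family which contains all $\mathcal H_\beta$, and it contains all $\tr\pi(M(\zeta))$.
\end{cor}

\begin{proof}
All Lax operators are admissible by Example \ref{Ex:W}. So the first integrals commute by Theorem \ref{Thm:complete}. Every commutative family which contains the $\mathcal H_\beta$ consists of first integrals.
\end{proof}

\end{document}
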